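\documentclass[reqno]{amsart}

\usepackage{amssymb,mathtools,times}
\usepackage[top=1.1in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\D}{div}
\DeclareMathOperator{\Id}{Id}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of sharp nonuniqueness]{A short proof of sharp nonuniqueness for the Navier-Stokes equations}
\author{Claude}
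\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Cheskidov and Luo that every smooth, divergence-free, mean-zero vector field on $[0,T]\times\TT^d$, $d\ge2$, can be approximated in $L^p_tL^\infty\cap L^1_tW^{1,q}$, $p<2$, $q<\infty$, by weak solutions of the Navier-Stokes equations that are smooth outside a small set of times. We restart the classical solution on a fine time grid and bridge each jump by finitely many pulses of a modulated shear flow. The only result on the equations that we quote is local existence of smooth solutions. As a byproduct, the singular times have Hausdorff dimension zero, and a single solution serves for all $p<2$ and $q<\infty$. The Euler equations are included.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

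\subsection{The Navier-Stokes equations on the torus}
Fix $d\ge2$, $T>0$ and a viscosity $\nu\ge0$. On $[0,T]\times\TT^d$, where $\TT^d=\RR^d/\ZZ^d$, we study
\begin{equation}\label{eq:NSE}
\begin{cases}
\p_t u-\nu\Delta u+\D(u\otimes u)+\nabla\pi=0\\
\D u=0
\end{cases}
\end{equation}
for velocities of zero spatial mean. The value $\nu=1$ gives the Navier-Stokes equations as normalized in \cite{CL22}, and $\nu=0$ gives the Euler equations. We use the same notion of solution as \cite{CL22}.

\begin{definition}\label{def:weak}
A field $u\in L^2([0,T]\times\TT^d)$ is a weak solution of \eqref{eq:NSE} with datum $u_{\rm in}$ if $u(t)$ is weakly divergence-free for a.e.\ $t$ and
\begin{equation}\label{eq:weak}
\int_{\TT^d}u_{\rm in}\cdot\varphi(0)\,dx+\int_0^T\!\!\int_{\TT^d}u\cdot\big(\p_t\varphi+\nu\Delta\varphi+u\cdot\nabla\varphi\big)\,dx\,dt=0
\end{equation}
for every smooth divergence-free $\varphi$ on $\RR\times\TT^d$ that vanishes for $t\ge T$.
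\end{definition}

For $\nu>0$, such solutions are unique in the Ladyzhenskaya-Prodi-Serrin classes \cite{FJR72}, including the endpoint $L^2_tL^\infty$ \cite[Theorem 1.3]{CL22}. Buckmaster and Vicol \cite{BV19}, building on the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DLS09,DLS13}, showed that uniqueness fails in $C_tL^2$ when $d=3$. Cheskidov and Luo \cite{CL22} then showed that it fails in $L^p_tL^\infty$ for every $p<2$ and $d\ge2$, so the endpoint criterion is sharp. Our aim is to prove their main theorem by a short and elementary argument.

\subsection{The main theorem}
For $1\le p<2$ and $1\le q<\infty$, write
\[
\|w\|_{Y^{p,q}}:=\|w\|_{L^p_tL^\infty}+\|w\|_{L^1_tW^{1,q}}.
\]

\begin{theorem}[Main theorem]\label{thm:main}
Let $1\le p<2$, $1\le q<\infty$ and $\ep>0$. Suppose that $v\in C^\infty([0,T]\times\TT^d)$ is divergence-free and has zero spatial mean at all times. Then there are a weak solution $u$ of \eqref{eq:NSE} with datum $v(0)$ and a compact set $\mathcal S\subset(0,T)$ with these properties.
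\begin{enumerate}
\item $u\in L^{\tilde p}(0,T;L^\infty(\TT^d))\cap L^1(0,T;W^{1,\tilde q}(\TT^d))$ for all $1\le\tilde p<2$ and $1\le\tilde q<\infty$.
\item $u$ is a smooth solution on $([0,T]\setminus\mathcal S)\times\TT^d$. In particular, it is smooth near $t=T$, and near $t=0$ it is the smooth solution issuing from $v(0)$.
\item $\mathcal S$ has Hausdorff dimension zero.
\item $\|u-v\|_{Y^{p,q}}\le\ep$.
\end{enumerate}
\end{theorem}

\begin{remark}
We add two comments on the statement.
\begin{enumerate}
\item The open set $\mathcal I=(0,T)\setminus\mathcal S$ is a countable union of intervals of regularity, and $[0,T]\setminus\mathcal I$ has dimension zero. So Theorem \ref{thm:main} contains the main theorem \cite[Theorem 1.8]{CL22} and its inviscid version \cite[Theorem 1.10]{CL22}. Those are stated with dimension at most $\ep$ and for one pair $(p,q)$.
\item To deduce nonuniqueness, apply the theorem to two fields with the same initial value whose distance in $Y^{p,q}$ exceeds $2\ep$.
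\end{enumerate}
\end{remark}

\subsection{Main ideas of the proof}
Given an approximate solution, we solve \eqref{eq:NSE} exactly from each of its values on a fine time grid. This produces exact solutions separated by finitely many jumps. By Taylor's formula, the sizes of the jumps form a Riemann sum for the original error. It then remains to bridge \emph{one time-independent jump} $J$ in an arbitrarily short time, with an arbitrarily small error.

Bridges can be added one after another. We may therefore assume that $J=-\PP\D(a^2\zeta\otimes\zeta)$ for a single direction $\zeta$, where $\PP$ is the Leray projection. Take a shear flow
\[
W\approx a(x)\,\phi'(\la\xi\cdot x)\,\zeta,\qquad \xi\perp\zeta,\qquad \|\phi'\|_{L^2(\TT)}=1,
\]
and switch it on with amplitude $\tau^{-1/2}$ for a time $\tau$. Its self-interaction displaces the velocity by approximately $J$. The pulse has size $\tau^{1/2}\la\|\phi''\|_q$ in $L^1_tW^{1,q}$, and switching it on and off creates an error $\tau^{-1/2}\la^{-1}\|\phi\|_1$. A suitable $\tau\sim\la^{-2}$ makes both small as soon as the product $\|\phi\|_1\|\phi''\|_q$ is small. This can be arranged, because the interpolation inequality
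\begin{equation}\label{eq:interp}
\|\phi'\|_2^2\le C\|\phi\|_1\|\phi''\|_q
\end{equation}
is false for every finite $q$. With $\phi$ fixed, the remaining terms vanish as $\la\to\infty$.

\subsection{Comparison with previous works}

\subsubsection*{The scheme of Cheskidov and Luo}
We know of no proof of the full theorem that is shorter than the original one. Its scheme is still the one used in recent extensions such as \cite{Li26}. That scheme glues local solutions so as to concentrate a Reynolds stress on short intervals, and then cancels this time-dependent stress in all directions at once. Here the object to be cancelled does not depend on time, and only one direction is treated at a time. The table shows what this removes.

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{2.5cm}|p{7cm}|p{5cm}|}
\hline
Task & In \cite{CL22} & Here\\ \hline
Intervals of regularity & Forced system for correctors, $L^r$ estimate of their antidivergence, sharp gluing & Taylor's formula and a Riemann sum\\ \hline
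Size of the error & Stress in $L^1_tL^r$, Calder\'on-Zygmund theory & One seminorm, bounded by the $H^{-1}$ norm\\ \hline
Directions & Geometric lemma and a cutoff of the stress & The identity \eqref{eq:identity}\\ \hline
Building blocks & Mikado flows \cite{DS17} and their intersections & A single shear flow\\ \hline
Averaging & Fast temporal oscillation, improved H\"older inequality, bilinear antidivergence & One integration by parts in $x$\\ \hline
Parameters & Four coupled scales and two auxiliary exponents & Fix $\phi$, then let $\la\to\infty$\\ \hline
\end{tabular}
\end{center}

\subsubsection*{Origin of the ingredients}
The architecture is closest to Shnirelman's construction \cite{Shn97} for the 2D Euler equations in $L^2_{t,x}$. There, forces that are Dirac masses in time are repeatedly imitated by short-lived modulated Kolmogorov flows. The displacement produced by a perturbation of size $\tau^{-1/2}$ acting for a time $\tau$ is also a standard device in the Agrachev-Sarychev approach to controllability \cite{AS05,GHM18,Ner21}.

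Trading time integrability for spatial regularity is the idea of Cheskidov and Luo \cite{CL21,CL22}. The balance between the two costs described above appears in \cite[Section 2.4]{CL22}, and the term $GJ$ in \eqref{eq:pulse} is the counterpart of their temporal corrector. Concentrated profiles with errors measured in $L^1$ come from \cite{BV19,MS18}. Restarting exact solutions underlies Isett's gluing \cite{Ise18}, which was used in \cite{BCV22} to make the set of singular times small. Adding one direction at a time goes back to Nash \cite{Nas54}, and directions are separated in time in \cite{CL23}. Pulsed shears are used for compressible flows in \cite{Comp26}. Our contribution is to combine these ideas so that the quantitative machinery in the table is not needed.

\subsubsection*{Other constructions at the endpoint}
Cheskidov, Dai and Palasek \cite{CDP25} construct nonunique Navier-Stokes solutions with a single singular time and a Type I bound, which is a finer result near $L^2_tL^\infty$. Their main statements include neither the $L^1_tW^{1,q}$ bound for large $q$ nor the approximation of a prescribed field.

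\subsection{Notations}
\begin{itemize}
\item $\|\cdot\|_r$ is the norm of $L^r(\TT^d)$ or $L^r(\TT)$, and $\|f\|_{W^{1,q}}=\|f\|_q+\|\nabla f\|_q$. Space-time norms are taken over the time interval under discussion.
\item $(f\otimes g)_{ij}=f_ig_j$ and $(\D R)_i=\p_jR_{ij}$. Matrices carry the Frobenius norm, and $e_1,\dots,e_d$ is the standard basis of $\RR^d$.
\item $\V$ is the space of smooth, divergence-free, mean-zero vector fields on $\TT^d$, and $\PP$ is the $L^2$-orthogonal projection onto its closure. Thus $\PP$ annihilates gradients and constants.
\item A \emph{smooth path} on a compact interval $I$ is a field $u\in C^\infty(I\times\TT^d)$ with $u(t)\in\V$ for all $t$. A \emph{piecewise smooth path} is a continuous concatenation of finitely many smooth paths. All intervals have positive length.
\end{itemize}

\subsection{Organization of the paper}
Section \ref{sec:outline} states the iteration step and derives Theorem \ref{thm:main} from it. Section \ref{sec:restart} turns the error into jumps, and Section \ref{sec:pulse} bridges a jump. Section \ref{sec:iteration} combines the two. Appendix \ref{sec:tools} records the local existence theorem and one elementary lemma.

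%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Outline of the proof}\label{sec:outline}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The defect of a path}
For a smooth vector field $f$ on $\TT^d$, put
\[
[f]:=\inf\big\{\|R\|_1:\ R\text{ is a smooth symmetric matrix field with }\PP\D R=\PP f\big\}.
\]
By Lemma \ref{lem:tool}, this is finite and $[f]\lesssim\|f\|_2$. It is a seminorm, and the definition gives
\begin{equation}\label{eq:seminorm}
[\PP f]=[f],\qquad [\D R]\le\|R\|_1,\qquad \Big|\int_{\TT^d}\PP f\cdot\varphi\,dx\Big|\le[f]\,\|\nabla\varphi\|_\infty
\end{equation}
for symmetric $R$ and divergence-free $\varphi$. For a piecewise smooth path $u$ on $[0,T]$, we define its residual and its \emph{defect} by
\[
F(u):=\p_tu-\nu\Delta u+\PP\D(u\otimes u),\qquad \mathcal E(u):=\int_0^T[F(u)(t)]\,dt.
\]

Let $K\subset[0,T]$ be a finite union of closed intervals. We call $u$ \emph{exact off $K$} if $F(u)=0$ at all but finitely many times outside $K$. In that case $u$ is a smooth solution of \eqref{eq:NSE} on $[0,T]\setminus K$. Indeed, at a junction time $t\notin K$ the equation expresses all time derivatives from either side in terms of $u(t)$, so they match.

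\subsection{The iteration step}

\begin{proposition}[Main iteration]\label{prop:main}
Set $M=3d^2$. Let $1\le p<2$, $1\le q<\infty$ and $0<\delta<1$, and let $u$ be a piecewise smooth path on $[0,T]$ that is exact off $K$. Then there is a piecewise smooth path $\tilde u$, exact off a set $\tilde K\subset K\cap(0,T)$, such that:
\begin{enumerate}
\item $\tilde u(0)=u(0)$, and $\tilde u=u$ at all times outside $K$;
\item $\tilde K$ is a finite union of closed intervals whose lengths $\ell_i$ satisfy $\sum_i\ell_i^{\delta}\le\delta$;
\item $\mathcal E(\tilde u)\le\delta$ and $\|\tilde u-u\|_{Y^{p,q}}\le\delta$;
\item $\|\tilde u-u\|_{L^2_{t,x}}\le M\,\mathcal E(u)^{1/2}+\delta$.
\end{enumerate}
\end{proposition}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\ep<1$. Choose increasing sequences $p_n\to2$ and $q_n\to\infty$ with $p_1=p$ and $q_1=q$, and set $\delta_n=2^{-n}\ep/(1+T)$. Start from $u_0=v$ and $K_0=[0,T]$. For $n\ge1$, obtain $(u_n,K_n)$ from $(u_{n-1},K_{n-1})$ by Proposition \ref{prop:main} with the parameters $p_n,q_n,\delta_n$.

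If $\tilde p\le p_n$ and $\tilde q\le q_n$, H\"older's inequality gives
\[
\|u_n-u_{n-1}\|_{Y^{\tilde p,\tilde q}}\le(1+T)\|u_n-u_{n-1}\|_{Y^{p_n,q_n}}\le2^{-n}\ep .
\]
For $n\ge2$ we also have $\|u_n-u_{n-1}\|_{L^2_{t,x}}\le M\delta_{n-1}^{1/2}+\delta_n$, which is summable. Hence $u_n$ converges in $L^2_{t,x}$ and in every $Y^{\tilde p,\tilde q}$. The limit $u$ is weakly divergence-free for a.e.\ $t$ and satisfies (1) and (4).

Since $u_n$ is continuous and $u_n(0)=v(0)$, integration by parts shows that the left side of \eqref{eq:weak}, for $u_n$ and the datum $v(0)$, equals $-\iint F(u_n)\cdot\varphi\,dx\,dt$. By \eqref{eq:seminorm}, this is at most $\delta_n\|\nabla\varphi\|_{L^\infty_{t,x}}$ in absolute value. Convergence in $L^2_{t,x}$ now yields \eqref{eq:weak} for $u$.

The compact sets $K_n$ decrease, and $\mathcal S:=\bigcap_nK_n\subset K_1\subset(0,T)$. Outside $K_n$ we have $u_m=u_n$ for all $m\ge n$, so $u=u_n$ is a smooth solution there. Together with the uniqueness of smooth solutions, this proves (2).

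Finally, let $s>0$. Once $\delta_n\le s$, the intervals of $K_n$ cover $\mathcal S$ and satisfy $\sum_i\ell_i^s\le\sum_i\ell_i^{\delta_n}\le\delta_n$. Thus $\mathcal H^s(\mathcal S)=0$, which proves (3).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concentrating the defect into jumps}\label{sec:restart}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we replace a smooth path by exact solutions with finitely many jumps, whose total size is close to the defect of the path.

\begin{proposition}\label{prop:restart}
Let $u$ be a smooth path on $[\alpha,\beta]$. For $N\in\NN$, set $h=(\beta-\alpha)/N$ and $t_i=\alpha+ih$. If $N$ is large, then for $1\le i\le N$ there is a smooth path $U_i$ on $[t_{i-1},t_i]$ with $F(U_i)=0$ and $U_i(t_{i-1})=u(t_{i-1})$. Moreover, as $N\to\infty$,
\[
\max_i\sup_{t\in[t_{i-1},t_i]}\|u(t)-U_i(t)\|_{C^1}\to0,\qquad
\sum_{i=1}^N[u(t_i)-U_i(t_i)]\to\int_\alpha^\beta[F(u)(t)]\,dt .
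\]
\end{proposition}

\begin{proof}
The data $u(t)$ are bounded in $H^{d+5}$. By Theorem \ref{thm:local}, the $U_i$ exist for large $N$ and are bounded in $H^{d+5}$ uniformly in $i$ and $N$. The equation $\p_tU_i=\nu\Delta U_i-\PP\D(U_i\otimes U_i)$ and its time derivative then bound $\p_tU_i$ and $\p_t^2U_i$ uniformly in $H^{d+1}\subset C^1$.

At time $t_{i-1}$, the difference $u-U_i$ vanishes and its time derivative equals $F(u)(t_{i-1})$. Taylor's formula gives
\[
u(t)-U_i(t)=(t-t_{i-1})\,F(u)(t_{i-1})+O(h^2)\quad\text{in }C^1(\TT^d),
\]
uniformly in $i$ and $t\in[t_{i-1},t_i]$. The first limit follows. Since $[f]\lesssim\|f\|_2$, we also get
\[
\sum_i[u(t_i)-U_i(t_i)]=\sum_ih\,[F(u)(t_{i-1})]+O(h).
\]
The last sum is a Riemann sum of the continuous function $t\mapsto[F(u)(t)]$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bridging a jump by shear pulses}\label{sec:pulse}
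%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout this section, $1\le p<2$ and $1\le q<\infty$ are fixed. We prove the following statement.

\begin{proposition}\label{prop:bridge}
Let $U$ be a smooth path on $[t_0,t_1]$, let $J\in\V$, and let $\eta>0$. There is a smooth path $w$ on $[t_0,t_1]$ with
\begin{gather}
w(t)=0\ \text{ for }t\le t_1-\eta,\qquad w(t_1)=J,\label{eq:ends}\\
\|w\|_{Y^{p,q}}+\int_{t_0}^{t_1}[F(U+w)-F(U)]\,dt\le\eta,\label{eq:small}
\end{gather}
and $\|w\|_{L^2_{t,x}}\le M[J]^{1/2}+\eta$.
\end{proposition}

We first treat jumps of the form
\begin{equation}\label{eq:elementary}
J=-\PP\D(a^2\zeta\otimes\zeta),\qquad a\in C^\infty(\TT^d),\quad\zeta\in\ZZ^d\setminus\{0\}.
\end{equation}

\subsection{Modulated shear flows}
Since $d\ge2$, we can fix $\xi\in\ZZ^d\setminus\{0\}$ with $\xi\cdot\zeta=0$. For a function $\chi$ on $\TT$ and $\la\in\NN$, write $\chi_\la(x)=\chi(\la\xi\cdot x)$. The map $x\mapsto\la\xi\cdot x$ is a surjective homomorphism $\TT^d\to\TT$, so it preserves Haar measure and $\|\chi_\la\|_r=\|\chi\|_r$ for all $r$.

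\begin{lemma}\label{lem:shear}
Let $J$ be as in \eqref{eq:elementary}, and let $\phi\in C^\infty(\TT)$ have zero mean and $\|\phi'\|_2=1$. There are fields $W=W^{(\la)}\in\V$ such that, as $\la\to\infty$,
\begin{gather}
\|W\|_\infty=O(1),\qquad\|W\|_2\to|\zeta|\,\|a\|_2,\qquad[J+\D(W\otimes W)]\to0,\label{eq:W1}\\
\la^{-1}\|W\|_{W^{1,q}}\le C_0\|\phi''\|_q+o(1),\qquad\la[W]\le C_0\|\phi\|_1+o(1).\label{eq:W2}
\end{gather}
The constant $C_0=2|\zeta||\xi|\,\|a\|_\infty$ does not depend on $\phi$.
\end{lemma}

\begin{proof}
The matrix $A=|\xi|^{-2}\zeta\otimes\xi$ satisfies $A\xi=\zeta$ and $A^T\xi=0$. Define
\begin{equation}\label{eq:defW}
W:=\la^{-1}\D\big(a\phi_\la(A-A^T)\big)=a\,(\phi')_\la\,\zeta+\la^{-1}\phi_\la(A-A^T)\nabla a .
\end{equation}
As the divergence of a skew-symmetric matrix field, $W$ belongs to $\V$. The second expression shows that $W=O(1)$ and $\nabla W=\la a\,(\phi'')_\la\,\zeta\otimes\xi+O(1)$, uniformly in $x$. This gives the first claim in each of \eqref{eq:W1} and \eqref{eq:W2}.

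Since $\D(a\phi_\la A^T)=\phi_\la A^T\nabla a$, we may also write
\[
\la W=\D\big(a\phi_\la(A+A^T)\big)-2\phi_\la A^T\nabla a .
\]
By \eqref{eq:seminorm}, the first term has seminorm at most $C_0\|\phi\|_1$. By Lemma \ref{lem:tool}, the seminorm of the second tends to zero. This completes \eqref{eq:W2}.

The function $\chi=(\phi')^2-1$ has zero mean, and \eqref{eq:defW} gives
\[
W\otimes W=a^2\zeta\otimes\zeta+a^2\chi_\la\,\zeta\otimes\zeta+E,
\]
with $E$ symmetric and $\|E\|_\infty=O(\la^{-1})$. Taking the trace, integrating, and using Lemma \ref{lem:tool}, we find $\|W\|_2^2\to|\zeta|^2\|a\|_2^2$. Taking the divergence and using $\zeta\cdot\nabla\chi_\la=0$, we find
\[
[J+\D(W\otimes W)]\le\big[\chi_\la\,(\zeta\cdot\nabla(a^2))\,\zeta\big]+\|E\|_1 .
\]
The right side tends to zero, again by Lemma \ref{lem:tool}.
\end{proof}

\subsection{A single pulse}

\begin{lemma}\label{lem:pulse}
Let $U$ be a smooth path on $[t_0,t_1]$, let $J$ be as in \eqref{eq:elementary}, and let $\eta>0$. There is a smooth path $w$ satisfying \eqref{eq:ends}, \eqref{eq:small} and $\|w\|_{L^2_{t,x}}\le|\zeta|\,\|a\|_2+\eta$.
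\end{lemma}

\begin{proof}
Fix $g\in C_c^\infty((0,1))$ with $\int g^2=1$, and let $G(s)=\int_{-\infty}^sg^2$. Let $\phi$ and $W$ be as in Lemma \ref{lem:shear}, and set
\[
\theta=\big(\|\phi\|_1/\|\phi''\|_q\big)^{1/2},\qquad\gamma=\big(\|\phi\|_1\|\phi''\|_q\big)^{1/2},\qquad\tau=\theta^2\la^{-2}.
\]
We keep $\phi$ fixed and let $\la\to\infty$, so that $\tau\to0$. The profile $\phi$ is chosen in Step 3. By \eqref{eq:W2},
\begin{equation}\label{eq:balance}
\tau^{1/2}\|W\|_{W^{1,q}}\le C_0\gamma+o(1),\qquad\tau^{-1/2}[W]\le C_0\gamma+o(1).
\end{equation}
Define
\begin{equation}\label{eq:pulse}
w(t):=\tau^{-1/2}g(s)\,W+G(s)\,J,\qquad s=\frac{t-t_1+\tau}{\tau}.
\end{equation}
Then $w$ vanishes for $t\le t_1-\tau$ and $w(t_1)=J$. So \eqref{eq:ends} holds for large $\la$.

\smallskip\noindent
{\bf Step 1: size of the pulse.}
The term $GJ$ is bounded in $C^1(\TT^d)$ and lives on a time interval of length $\tau$. It therefore contributes $o(1)$ to each norm below. By \eqref{eq:W1}, \eqref{eq:balance} and $\|g\|_1\le1$,
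\begin{align*}
\|w\|_{L^2_{t,x}}&\le\|W\|_2+o(1)=|\zeta|\,\|a\|_2+o(1),\\
\|w\|_{L^p_tL^\infty}&\le\tau^{\frac1p-\frac12}\|g\|_p\|W\|_\infty+o(1)=o(1),\\
\|w\|_{L^1_tW^{1,q}}&\le\tau^{1/2}\|W\|_{W^{1,q}}+o(1)\le C_0\gamma+o(1).
\end{align*}
The second line is where $p<2$ is used.

\smallskip\noindent
{\bf Step 2: the new residual.}
Since $G'=g^2$ and $\Delta w=\D(\nabla w+\nabla w^T)$, we have
\begin{equation}\label{eq:residual}
F(U+w)-F(U)=\tau^{-3/2}g'\,W+\tau^{-1}g^2\big(J+\PP\D(W\otimes W)\big)+\PP\D S,
\end{equation}
where $S$ is the symmetric matrix field
\[
S=-\nu(\nabla w+\nabla w^T)+U\otimes w+w\otimes U+\tau^{-1/2}gG\,(W\otimes J+J\otimes W)+G^2J\otimes J .
\]
In $L^1_{t,x}$, the terms of $S$ containing $U$ are $O(\|w\|_{L^1_tL^\infty})=o(1)$, and the terms containing $J$ are $O(\tau^{1/2})$. Hence Step 1 gives $\|S\|_{L^1_{t,x}}\le2\nu C_0\gamma+o(1)$. We take the seminorm in \eqref{eq:residual} and integrate, with $dt=\tau\,ds$. By \eqref{eq:seminorm}, \eqref{eq:W1} and \eqref{eq:balance},
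\begin{align*}
\int_{t_0}^{t_1}[F(U+w)-F(U)]\,dt&\le\|g'\|_1\,\tau^{-1/2}[W]+[J+\D(W\otimes W)]+\|S\|_{L^1_{t,x}}\\
&\le(\|g'\|_1+2\nu)\,C_0\gamma+o(1).
\end{align*}

\smallskip\noindent
{\bf Step 3: choice of the profile.}
By Steps 1 and 2, the left side of \eqref{eq:small} is at most $C_1\gamma+o(1)$, where $C_1=(1+\|g'\|_1+2\nu)C_0$ does not depend on $\phi$. Take $\phi_0\in C_c^\infty((0,1))$ with $\int\phi_0=0$ and $\|\phi_0'\|_2=1$. For $\mu\ge1$, let $\phi(y)=\mu^{-1/2}\phi_0(\mu y)$ on $[0,1]$, extended periodically. Then $\phi$ has zero mean, and
\[
\|\phi'\|_2=1,\qquad\|\phi\|_1=\mu^{-\frac32}\|\phi_0\|_1,\qquad\|\phi''\|_q=\mu^{\frac32-\frac1q}\|\phi_0''\|_q .
\]
So $\gamma$ is a constant multiple of $\mu^{-1/(2q)}$. Since $q<\infty$, we can fix $\mu$ with $C_1\gamma\le\eta/2$. Every sufficiently large $\la$ then gives the required $w$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:bridge}}
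Let $\sigma>0$. Choose a smooth symmetric $R$ with $\PP\D R=J$ and $\|R\|_1\le[J]+\sigma$. The function $\rho=(\sigma^2+|R|^2)^{1/2}$ is smooth and satisfies $\rho>|R_{ij}|$ and $\|\rho\|_1\le[J]+2\sigma$. Expanding the tensor products, one checks that
\begin{equation}\label{eq:identity}
d\rho\Id-R=\sum_{i,j=1}^d\ \sum_{\pm}\frac{\rho\mp R_{ij}}{4}\,(e_i\pm e_j)\otimes(e_i\pm e_j).
\end{equation}
The coefficients lie in $(0,\rho/2]$, so they have smooth square roots. We discard the terms with a zero vector and list the others as $a_k^2\,\zeta_k\otimes\zeta_k$ for $1\le k\le m$, where $m\le2d^2$ and $|\zeta_k|\le2$. As $\PP\D(\rho\Id)=0$, we obtain
\[
J=\sum_{k=1}^mJ_k,\qquad J_k=-\PP\D(a_k^2\,\zeta_k\otimes\zeta_k),\qquad|\zeta_k|^2\|a_k\|_2^2\le2[J]+4\sigma .
\]

For $k=1,\dots,m$ in turn, let $w_k$ be given by Lemma \ref{lem:pulse} for the smooth path $U+w_1+\dots+w_{k-1}$, the jump $J_k$, and the tolerance $\sigma$. Put $w=\sum_kw_k$. Then $w=0$ for $t\le t_1-\sigma$, and $w(t_1)=J$. The increments of $F$ telescope, so the left side of \eqref{eq:small} is at most $m\sigma$. Finally,
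\[
\|w\|_{L^2_{t,x}}\le2d^2\big((2[J]+4\sigma)^{1/2}+\sigma\big)\le M[J]^{1/2}+2d^2(2\sigma^{1/2}+\sigma).
\]
Taking $\sigma$ small finishes the proof. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition \ref{prop:main}}\label{sec:iteration}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

If $K$ is empty, take $\tilde u=u$. Otherwise, cut $K$ into finitely many closed intervals on which $u$ is smooth, and apply Proposition \ref{prop:restart} on each. This writes $K$ as a union of intervals $I_i=[s_i,t_i]$, $1\le i\le N$, with disjoint interiors. Each $I_i$ carries a smooth solution $U_i$ with $U_i(s_i)=u(s_i)$. Let $J_i=u(t_i)-U_i(t_i)$, and let $\bar u$ equal $U_i$ on $[s_i,t_i)$ and $u$ elsewhere. We fix the grids so fine that
\begin{equation}\label{eq:grid}
\|\bar u-u\|_{Y^{p,q}}+\|\bar u-u\|_{L^2_{t,x}}\le\frac\delta4,\qquad
M\Big(\sum_i[J_i]\Big)^{1/2}\le M\,\mathcal E(u)^{1/2}+\frac\delta4 .
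\end{equation}

Now that $N$ is fixed, choose $0<\eta<\min_i|I_i|$ with $N\eta^\delta\le\delta/2$. Then $\eta<1$, so $N\eta\le\delta/2$ as well. If $t_i<T$, let $w_i$ be the path on $I_i$ given by Proposition \ref{prop:bridge} for $U_i$, $J_i$ and $\eta$. If $t_i=T$, no bridge is needed and we put $w_i=0$. Define
\[
\tilde u:=\begin{cases}U_i+w_i&\text{on }I_i,\\ u&\text{outside }K,\end{cases}
\qquad\qquad\tilde K:=\bigcup_{i:\ t_i<T}[t_i-\eta,t_i].
\]
By \eqref{eq:ends}, $U_i+w_i$ agrees with $u$ at $s_i$, and also at $t_i$ when $t_i<T$. Hence $\tilde u$ is a well-defined piecewise smooth path satisfying (1). It is exact off $\tilde K$, and $\tilde K\subset K\cap(0,T)$ because $t_i-\eta>s_i$. The choice of $\eta$ gives (2).

Since $F(U_i)=0$, the bounds \eqref{eq:small} and \eqref{eq:grid} give
\[
\mathcal E(\tilde u)\le N\eta\le\delta,\qquad\|\tilde u-u\|_{Y^{p,q}}\le\frac\delta4+N\eta\le\delta,
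\]
which is (3). Finally, the $w_i$ live on intervals with disjoint interiors, so
\[
\|\tilde u-\bar u\|_{L^2_{t,x}}\le\Big(\sum_i\big(M[J_i]^{1/2}+\eta\big)^2\Big)^{1/2}\le M\Big(\sum_i[J_i]\Big)^{1/2}+\frac\delta2 .
\]
Together with \eqref{eq:grid}, this proves (4). \qed

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two standard tools}\label{sec:tools}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Local existence}
The following theorem is the classical outcome of the $H^m$ energy method; see \cite[Chapter 17]{Tay11}, and also \cite[Chapter 3]{MB02}.

\begin{theorem}\label{thm:local}
Let $\nu\ge0$, let $m>d/2+1$ be an integer, and let $L>0$. There are $h_0,L'>0$, depending only on $d,\nu,m,L$, with the following property. For each $U_{\rm in}\in\V$ with $\|U_{\rm in}\|_{H^m}\le L$, there is a unique smooth path $U$ on $[0,h_0]$ with $F(U)=0$ and $U(0)=U_{\rm in}$. It satisfies $\sup_t\|U(t)\|_{H^m}\le L'$.
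\end{theorem}

\subsection{The seminorm and fast oscillations}

\begin{lemma}\label{lem:tool}
\leavevmode
\begin{enumerate}
\item Every smooth vector field $f$ on $\TT^d$ satisfies $[f]\lesssim_d\|f\|_{H^{-1}}\le\|f\|_2$.
\item Let $\chi\in C^\infty(\TT)$ have zero mean, let $\xi\in\ZZ^d\setminus\{0\}$, and let $\chi_\la(x)=\chi(\la\xi\cdot x)$ for $\la\in\NN$. If $b$ is a smooth function or vector field on $\TT^d$, then $\|\chi_\la b\|_{H^{-1}}=O(\la^{-1})$. In particular $\int\chi_\la b\,dx\to0$, and $[\chi_\la b]\to0$ in the vector case.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $z=\Delta^{-1}\PP f\in\V$ and $R=\nabla z+\nabla z^T$. Then $R$ is symmetric and $\D R=\PP f$. By Plancherel's theorem, $\|R\|_1\le2\|\nabla z\|_2\lesssim\|f\|_{H^{-1}}$.

For (2), let $\Theta$ be a periodic primitive of $\chi$. Then
\[
\la|\xi|^2\,\chi_\la b=\xi\cdot\nabla(\Theta_\la b)-\Theta_\la\,\xi\cdot\nabla b,
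\]
and the right side is bounded in $H^{-1}$ uniformly in $\la$.
\end{proof}

\begin{thebibliography}{GHM18}

\bibitem[AS05]{AS05} A.~Agrachev and A.~Sarychev, \emph{Navier-Stokes equations: controllability by means of low modes forcing}, J. Math. Fluid Mech. 7 (2005), 108--152.

\bibitem[BCV22]{BCV22} T.~Buckmaster, M.~Colombo and V.~Vicol, \emph{Wild solutions of the Navier-Stokes equations whose singular sets in time have Hausdorff dimension strictly less than 1}, J. Eur. Math. Soc. 24 (2022), 3333--3378.

\bibitem[BV19]{BV19} T.~Buckmaster and V.~Vicol, \emph{Nonuniqueness of weak solutions to the Navier-Stokes equation}, Ann. of Math. 189 (2019), 101--144.

\bibitem[CDP25]{CDP25} A.~Cheskidov, M.~Dai and S.~Palasek, \emph{Instantaneous Type I blow-up and non-uniqueness of smooth solutions of the Navier-Stokes equations}, arXiv:2511.09556.

\bibitem[CL21]{CL21} A.~Cheskidov and X.~Luo, \emph{Nonuniqueness of weak solutions for the transport equation at critical space regularity}, Ann. PDE 7 (2021).

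\bibitem[CL22]{CL22} A.~Cheskidov and X.~Luo, \emph{Sharp nonuniqueness for the Navier-Stokes equations}, Invent. Math. 229 (2022), 987--1054; arXiv:2009.06596.

\bibitem[CL23]{CL23} A.~Cheskidov and X.~Luo, \emph{$L^2$-critical nonuniqueness for the 2D Navier-Stokes equations}, Ann. PDE 9 (2023); arXiv:2105.12117.

\bibitem[DS17]{DS17} S.~Daneri and L.~Sz\'ekelyhidi Jr., \emph{Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations}, Arch. Ration. Mech. Anal. 224 (2017), 471--514.

\bibitem[DLS09]{DLS09} C.~De Lellis and L.~Sz\'ekelyhidi Jr., \emph{The Euler equations as a differential inclusion}, Ann. of Math. 170 (2009), 1417--1436.

\bibitem[DLS13]{DLS13} C.~De Lellis and L.~Sz\'ekelyhidi Jr., \emph{Dissipative continuous Euler flows}, Invent. Math. 193 (2013), 377--407.

\bibitem[FJR72]{FJR72} E.~Fabes, B.~F.~Jones and N.~Rivi\`ere, \emph{The initial value problem for the Navier-Stokes equations with data in $L^p$}, Arch. Rational Mech. Anal. 45 (1972), 222--240.

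\bibitem[GHM18]{GHM18} N.~Glatt-Holtz, D.~Herzog and J.~Mattingly, \emph{Scaling and saturation in infinite-dimensional control problems with applications to stochastic partial differential equations}, Ann. PDE 4 (2018).

\bibitem[Ise18]{Ise18} P.~Isett, \emph{A proof of Onsager's conjecture}, Ann. of Math. 188 (2018), 871--963.

\bibitem[Li26]{Li26} X.~Li, \emph{Sharp nonuniqueness for the Vlasov-Navier-Stokes system}, arXiv:2611.18554.

\bibitem[MB02]{MB02} A.~Majda and A.~Bertozzi, \emph{Vorticity and incompressible flow}, Cambridge University Press, 2002.

\bibitem[MS18]{MS18} S.~Modena and L.~Sz\'ekelyhidi Jr., \emph{Non-uniqueness for the transport equation with Sobolev vector fields}, Ann. PDE 4 (2018).

\bibitem[Nas54]{Nas54} J.~Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954), 383--396.

\bibitem[Ner21]{Ner21} V.~Nersesyan, \emph{Approximate controllability of nonlinear parabolic PDEs in arbitrary space dimension}, Math. Control Relat. Fields 11 (2021), 237--251.

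\bibitem[Pre26]{Comp26} \emph{Non-uniqueness from the rest state for the compressible Navier-Stokes equations with classical viscosity}, preprint, arXiv:2612.10536.

\bibitem[Shn97]{Shn97} A.~Shnirelman, \emph{On the nonuniqueness of weak solution of the Euler equation}, Comm. Pure Appl. Math. 50 (1997), 1261--1286.

\bibitem[Tay11]{Tay11} M.~Taylor, \emph{Partial differential equations III. Nonlinear equations}, 2nd ed., Springer, 2011.

\end{thebibliography}

\end{document}
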